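\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bjbfull}{\textsc{Balanced Judicious Bipartition}\xspace}
\newcommand{\bjb}{\textsc{BJB}\xspace}
\newcommand{\cbjb}{\textsc{Compression-BJB}\xspace}
\newcommand{\merging}{\textsc{Table Merging}\xspace}
\newcommand{\bisection}{\textsc{Minimum Bisection}\xspace}

\newcommand{\problembox}[4]{%
\par\medskip\noindent\fbox{\begin{minipage}{.97\textwidth}
#1 \hfill \textbf{Parameter:} $k=k_1+k_2$\\
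\textbf{Input:} #2\\
\textbf{#3:} #4
\end{minipage}}\par\medskip}

\title{A Short Proof that \bjbfull\\ is Fixed-Parameter Tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Judicious partitioning problems ask for a partition of a graph in which no side spans many edges. In \bjbfull (\bjb), there are two sides of prescribed sizes, which may span at most $k_1$ and $k_2$ edges, respectively. Lokshtanov, Saurabh, Sharma and Zehavi proved that \bjb can be solved in time $2^{k^{\OO(1)}}n^{\OO(1)}$, where $k=k_1+k_2$. Their proof rests on unbreakable tree decompositions and several phases of derandomized color coding. We give a short, self-contained proof that needs neither. The algorithm is deterministic, and the only subroutine that it takes for granted is the computation of a minimum cut.
\end{abstract}

\section{Introduction}

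Classical cut problems measure a partition by the edges that run between its sides. In 1993, Bollob\'as and Scott~\cite{BS93} proposed to control the edges inside all of the sides at once, and called such questions \emph{judicious partitioning problems}. This paper concerns the algorithmic problem with two sides of prescribed sizes.

\problembox{\bjbfull (\bjb)}{A multigraph $G$ and integers $\mu,k_1,k_2$.}{Question}{Is there a set $S$ of exactly $\mu$ vertices such that $G[S]$ has at most $k_1$ edges and $G-S$ has at most $k_2$ edges?}

We call such a set $S$ a \emph{solution}. Our purpose is to give an elementary proof of the following theorem of Lokshtanov, Saurabh, Sharma and Zehavi~\cite{LSSZ}.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm for \bjb with running time $2^{k^{\OO(1)}}\cdot|V(G)|^{\OO(1)}$.
\end{theorem}

The dependence on $k$ in our proof is $2^{\OO(k^4\log k)}$. A closing remark lowers it to $2^{\OO(k^2)}$ with one standard derandomization tool.

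\smallskip\noindent
\textbf{Structural Results.}
Most work on judicious partitions is extremal. For example, Xu and Yu~\cite{XY14} showed that a simple graph with $m$ edges and minimum degree at least $2$ has a bisection in which each side spans at most $m/3$ edges. This had been conjectured in the survey~\cite{BS02}, to which we refer for background.

\smallskip\noindent
\textbf{Algorithmic Results.}
To our knowledge, the proof in~\cite{LSSZ} is the only earlier proof of Theorem~\ref{thm:main}. It calls an algorithm for \textsc{Odd Cycle Transversal} to pass to annotated bipartite graphs. It then invokes the unbreakable tree decomposition that Cygan et al.~\cite{CLPPS} built for \bisection. Each bag gives rise to a problem of painting a hypergraph with $k+1$ colors. That problem is solved with two derandomization tools, three modification rules and an analysis of two auxiliary graphs.

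Unbreakable decompositions have since been constructed from lean decompositions~\cite{CKLPPSW} and, for edge cuts, in polynomial time~\cite{LSS}. Recently, Anand, Kipouridis and W\k{e}grzycki~\cite{AKW} and Kumabe~\cite{Kum} solved \bisection in time $2^{\OO(k)}n^{\OO(1)}$. They construct new edge-unbreakable decompositions, and process the bags with important cuts, inclusion--exclusion and formal power series. A proof of Theorem~\ref{thm:main} along any of these lines would still need both a decomposition theorem and a procedure for large bags.

\smallskip\noindent
\textbf{Our Approach.}
By inserting the edges one at a time, we may assume that we know a bipartition with at most $k+1$ uncut edges. Every solution differs from it along a cut with at most $2k+1$ edges. We then partition the graph recursively into connected sets, each of which is a single vertex or has $\OO(k)$ outgoing edges. We require only one property of the partition of a set $C$: \emph{no proper subset of $C$ with few outgoing edges contains two adjacent parts}. A local search with a single move achieves this (Lemma~\ref{lem:partition}), and takes the place of the decomposition theorem. Counting edges shows that, up to exchanging sides, a solution differs from the known bipartition on only $\OO(k^2)$ parts (Lemma~\ref{lem:few}). A greedy coloring confines these parts to small, mutually non-adjacent groups (Lemma~\ref{lem:list}), and dynamic programming finishes the proof.

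Several ingredients are borrowed. The first step is the iterative compression of Reed, Smith and Vetta~\cite{RSV}, in the form used for \textsc{Edge Bipartization} by Guo et al.~\cite{GGHNW}. Dynamic programming over a hierarchy in which every small cut has a locally small side is the plan of~\cite{CLPPS,LSSZ}. Those papers also use the fact that splitting a connected child costs an edge. Lokshtanov and Marx~\cite{LM} uncross clusters with few outgoing edges by posimodularity. Chuzhoy and Li~\cite{CL} and Chekuri and Chuzhoy~\cite{CC} improve clusterings by moves similar to ours. The greedy coloring is folklore, and stands in for the random separation of Cai, Chan and Chan~\cite{CCC}. Our contribution is the condition on adjacent parts, and the observation that it is all that the dynamic program needs.

\section{Preliminaries}\label{sec:prelims}

\noindent
\textbf{General Notation.}
We write $V=V(G)$ and $n=|V|$. Loops are allowed, and edges are counted with multiplicity. We assume that $k_1,k_2\ge0$ and $0\le\mu\le n$, as otherwise there is no solution. While reading the input, we keep at most $k+1$ copies of each edge. This does not change the set of solutions, and it ensures that $|E(G)|\le(k+1)n^2$.

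\smallskip\noindent
\textbf{Graph Theory.}
For $X\subseteq V$, let $e(X)$ be the number of edges of $G[X]$. For disjoint $X,Y\subseteq V$, let $e(X,Y)$ be the number of edges between $X$ and $Y$, and call the two sets \emph{adjacent} if $e(X,Y)>0$. The \emph{degree} of $X$ is $d(X)=e(X,V\setminus X)$; it is always measured in the whole graph $G$. The \emph{total degree} of a collection of sets is the sum of their degrees. Note that the components of $G[X]$ have total degree $d(X)$. The \emph{boundary} $\partial X$ consists of the vertices of $X$ that have a neighbor outside $X$, so $|\partial X|\le d(X)$.

Given disjoint nonempty sets $Z,Z'\subseteq V$, a minimum cut computation finds, in polynomial time, a set $X$ of minimum degree subject to $Z\subseteq X\subseteq V\setminus Z'$. We also use the posimodularity of $d$.

\begin{proposition}[Folklore]\label{prop:posi}
For all $X,Y\subseteq V$, we have $d(X\setminus Y)+d(Y\setminus X)\le d(X)+d(Y)$.
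\end{proposition}
\begin{proof}
An edge between $X\cap Y$ and $V\setminus(X\cup Y)$ contributes $0$ to the left side and $2$ to the right side. Every other edge contributes equally to both.
\end{proof}

\section{Solving \bjbfull}\label{sec:bjb}

We first reduce \bjb to the variant in which a bipartition with few uncut edges is supplied.

\problembox{\cbjb}{An instance $(G,\mu,k_1,k_2)$ of \bjb, and a set $A\subseteq V$ with $e(A)+e(V\setminus A)\le k+1$.}{Output}{A solution, or the answer that none exists.}

\begin{theorem}\label{thm:compression}
\cbjb can be solved in time $2^{\OO(k^4\log k)}n^{\OO(1)}$.
\end{theorem}

We prove Theorem~\ref{thm:compression} in the next section. It implies the main theorem as follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Order the edges arbitrarily, and let $G_i$ be the graph on $V$ formed by the first $i$ edges. Any set of $\mu$ vertices is a solution for $G_0$. A solution for $G_{i-1}$ leaves at most $k+1$ edges of $G_i$ uncut, so we can use it as $A$ and apply Theorem~\ref{thm:compression} to $G_i$. If some $G_i$ has no solution, then neither does $G$. Otherwise, after $|E(G)|$ rounds we have a solution for $G$.
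\end{proof}

\section{Solving \cbjb}\label{sec:compression}

For the rest of the paper, fix an instance $(G,\mu,k_1,k_2,A)$ of \cbjb, and set
\[
q=4k+2\qquad\text{and}\qquad t=q^2+q.
\]
We begin with the sets on which the algorithm recurses.

\begin{definition}
A \emph{piece} is a nonempty set $C\subseteq V$ such that $G[C]$ is connected, and $|C|=1$ or $d(C)\le q$. A \emph{good partition} of a piece $C$ is a partition of $C$ into at least two pieces, called \emph{parts}, such that no set $X\subsetneq C$ with $d(X)\le q$ contains two adjacent parts.
\end{definition}

Observe that every piece has at most $q$ boundary vertices.

\begin{lemma}\label{lem:partition}
Given a piece $C$ with $|C|\ge2$, a good partition of $C$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
We maintain a partition of $C$ into at least two pieces, starting with the singletons. For all adjacent parts $P_1,P_2$ and all $v\in C\setminus(P_1\cup P_2)$, compute a minimum cut between $P_1\cup P_2$ and $(V\setminus C)\cup\{v\}$. If none of these cuts has at most $q$ edges, the partition is good. Otherwise, the smallest one gives adjacent parts $P_1,P_2$ and a set $X$ with $d(X)\le q$ whose degree is minimum subject to $P_1\cup P_2\subseteq X\subsetneq C$.

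The set $P_1\cup P_2$ satisfies this constraint too, so
\[
d(X)\le d(P_1\cup P_2)<d(P_1)+d(P_2).
\]
So does $X\setminus P$, for every other part $P$. Hence $d(X)\le d(X\setminus P)$, and Proposition~\ref{prop:posi} gives
\[
d(P\setminus X)\le d(P).
\]
Replace $P_1$ and $P_2$ by $X$, replace every other part $P$ by $P\setminus X$, and discard empty sets. By the two inequalities, the total degree strictly decreases, and each set is still a singleton or has degree at most $q$. There are at least two sets, because $X\ne C$. Now break each set into its connected components. This preserves the total degree and restores a partition into pieces, so we can repeat. The total degree is initially at most $2|E(G)|$, which bounds the number of repetitions.
\end{proof}

Next, we describe what is stored for each piece.

\begin{definition}
Let $S\subseteq U\subseteq V$. The \emph{signature} of $S$ in $U$ is
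\[
\bigl(S\cap\partial U,\ |S|,\ e(S),\ e(U\setminus S)\bigr),
\]
and $S$ is \emph{feasible} in $U$ if $e(S)\le k_1$ and $e(U\setminus S)\le k_2$. A family of subsets of $U$ \emph{represents} $S$ if it has a member with the same signature as $S$. To \emph{prune} the family is to discard its infeasible members and keep one member of each remaining signature. A \emph{table} for $U$ is a pruned family that represents every feasible subset of $U$.
\end{definition}

A table for $U$ has at most $2^{|\partial U|}(n+1)(k+1)^2$ members. Note also that if $S$ is feasible in $U$ and $W\subseteq U$, then $S\cap W$ is feasible in $W$.

Let $U$ and $W$ be disjoint, and let $\cS$ and $\cT$ be families of subsets of $U$ and $W$, respectively. Their \emph{join} $\cS\otimes\cT$ is obtained by pruning $\{S\cup T: S\in\cS,\ T\in\cT\}$ as a family of subsets of $U\cup W$. It can be computed in time polynomial in the sizes of $\cS$, $\cT$ and $G$.

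\begin{lemma}\label{lem:join}
Let $S$ be feasible in $U\cup W$. If $\cS$ represents $S\cap U$ and $\cT$ represents $S\cap W$, then $\cS\otimes\cT$ represents $S$. In particular, the join of tables for $U$ and $W$ is a table for $U\cup W$.
\end{lemma}
\begin{proof}
Let $S'$ be the union of the two representatives. Then $S'$ and $S$ agree on $\partial U\cup\partial W$, which contains $\partial(U\cup W)$ and both ends of every edge between $U$ and $W$. Hence these edges contribute equally to the signatures of $S'$ and $S$. So do the vertices and edges inside $U$ and inside $W$, by the choice of the representatives. Thus $S'$ has the signature of $S$, and this signature survives pruning.
\end{proof}

One step of the recursion is the following problem.

\problembox{\merging}{An instance of \cbjb, a piece $C$, a good partition $\cP$ of $C$, and a table $\cT_P$ for every $P\in\cP$.}{Output}{A table for $C$.}

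\begin{theorem}\label{thm:merging}
\merging can be solved in time $t^{\OO(t^2)}n^{\OO(1)}=2^{\OO(k^4\log k)}n^{\OO(1)}$.
\end{theorem}

The proof is given in Section~\ref{sec:merging}.

\begin{proof}[Proof of Theorem~\ref{thm:compression}]
We compute a table for a piece $C$ recursively. If $|C|=1$, prune $\{\emptyset,C\}$. Otherwise, find a good partition by Lemma~\ref{lem:partition}, recurse on its parts, and apply Theorem~\ref{thm:merging}. The recursion tree has $|C|$ leaves and every inner node has at least two children, so there are fewer than $2|C|$ calls.

The components of $G$ are pieces. Compute their tables and join them one by one. A union of components has empty boundary, so each intermediate table has at most $(n+1)(k+1)^2$ members. By Lemma~\ref{lem:join}, the result is a table for $V$. Its members of size $\mu$ are solutions, and it has such a member whenever a solution exists.
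\end{proof}

\section{Solving \merging}\label{sec:merging}

It remains to prove Theorem~\ref{thm:merging}. Fix $C$, $\cP$ and the tables $\cT_P$. Since $\cP$ has at least two parts, $C$ is not a singleton, and so $d(C)\le q$. Since $G[C]$ is also connected, every part has positive degree.

\subsection{Classifying Parts}

\begin{lemma}\label{lem:few}
For every set $S$ that is feasible in $C$, there is $B\in\{A,V\setminus A\}$ such that the parts $P$ with $S\cap P\ne B\cap P$ have total degree at most $t$.
\end{lemma}
\begin{proof}
Let $X$ consist of the vertices of $C$ that lie in exactly one of $S$ and $A$, and let $Y=C\setminus X$. Within $C$, the set $S$ differs from $A$ precisely on $X$, and from $V\setminus A$ precisely on $Y$. So we must show that, for one of $X$ and $Y$, the parts that meet it have total degree at most $t$. This is trivial if $X$ or $Y$ is empty, so assume that neither is.

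An edge between $X$ and $Y$ is uncut in exactly one of the bipartitions $(A,V\setminus A)$ and $(S,C\setminus S)$. Hence $e(X,Y)\le(k+1)+k=q/2$, and
\[
d(X)+d(Y)=d(C)+2e(X,Y)\le 2q.
\]
By symmetry, assume that $d(X)\le q$. The parts that meet $X$ are of two types.
\begin{itemize}
\item A \emph{split} part meets both $X$ and $Y$. Being connected, it contains an edge between $X$ and $Y$, so there are at most $q/2$ split parts. None of them is a singleton, so their total degree is at most $q^2/2$.
\item A \emph{full} part is contained in $X$. No two full parts are adjacent, because $\cP$ is good. Hence an edge that leaves a full part leaves no other full part, and it either leaves $X$ or enters a split part. The total degree of the full parts is therefore at most $q+q^2/2$.
\end{itemize}
The two bounds add up to $t$.
\end{proof}

\subsection{Confining the Parts that Differ}

We cannot afford to guess the parts in Lemma~\ref{lem:few} exactly. It suffices to guess a superset of them that has small components. Here, we view a collection of parts as a simple graph in which adjacent parts are joined by an edge.

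\begin{lemma}\label{lem:list}
In time $t^{\OO(t^2)}n^{\OO(1)}$, one can list at most $t^{t(t+1)}$ collections $\cR\subseteq\cP$ such that
\begin{enumerate}
\item every collection $\cQ\subseteq\cP$ of total degree at most $t$ is contained in a listed collection, and
\item every component of a listed collection has at most $t$ parts.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H$ be the graph formed by the parts $P$ with $d(P)\le t$. Its maximum degree is at most $t$, so each part has at most $t+t^2+\dots+t^t<t^{t+1}$ other parts within distance $t$ in $H$. Greedily color $H$ from a palette of $t^{t+1}$ colors so that distinct parts within distance $t$ receive distinct colors. For each set of $t$ colors, list the collection $\cR$ of all parts that have one of these colors.

A collection of total degree at most $t$ consists of at most $t$ parts, all of them in $H$. This proves the first property. If a component of $\cR$ had more than $t$ parts, it would contain a connected subgraph with exactly $t+1$ parts. These would be pairwise within distance $t$, and so would have $t+1$ distinct colors. This proves the second property.
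\end{proof}

\subsection{Dynamic Programming}

\begin{proof}[Proof of Theorem~\ref{thm:merging}]
For each $B\in\{A,V\setminus A\}$ and each collection $\cR$ listed by Lemma~\ref{lem:list}, do the following. Order $\cR$ as $P_1,\dots,P_r$ so that the parts of each component are consecutive. Define
\begin{align*}
U_0&=C\setminus(P_1\cup\dots\cup P_r), & \cS_0&=\{B\cap U_0\},\\
U_j&=U_{j-1}\cup P_j, & \cS_j&=\cS_{j-1}\otimes\cT_{P_j}\qquad(1\le j\le r).
\end{align*}
Thus $\cS_j$ is a family of subsets of $U_j$, and $U_r=C$. Take the union of the final families $\cS_r$ over all choices of $B$ and $\cR$, prune it, and output the result.

\begin{claim}\label{claim:correct}
The output is a table for $C$.
\end{claim}
\noindent\textbf{Proof.}
Let $S$ be feasible in $C$. By Lemmas~\ref{lem:few} and~\ref{lem:list}, for some choice of $B$ and $\cR$, every part on which $S$ and $B$ differ belongs to $\cR$. For this choice, $\cS_0=\{S\cap U_0\}$. By Lemma~\ref{lem:join} and induction, $\cS_j$ represents $S\cap U_j$ for every $j$. Hence $\cS_r$ represents $S$, and so does the output. $\diamond$

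\begin{claim}\label{claim:size}
For every choice of $B$ and $\cR$, and every $j$, we have $|\cS_j|\le 2^{q+tq}(n+1)(k+1)^2$.
\end{claim}
\noindent\textbf{Proof.}
The members of $\cS_j$ have distinct signatures, and they all agree on $U_0$. So it suffices to show that $|\partial U_j\setminus U_0|\le q+tq$. A vertex of $\partial U_j\setminus U_0$ lies in some $P_h$ with $h\le j$. Either it belongs to $\partial C$, or it has a neighbor in some $P_i$ with $i>j$. There are at most $q$ vertices of the first kind. In the second case, $P_h$ and $P_i$ lie in the same component of $\cR$. Since $h\le j<i$, this is the component of $P_j$. It has at most $t$ parts, each with at most $q$ boundary vertices, so there are at most $tq$ vertices of the second kind. $\diamond$

\medskip
There are at most $2t^{t(t+1)}$ choices of $B$ and $\cR$, and each requires at most $n$ joins. By Claim~\ref{claim:size} and the bound on the size of a table, each join takes time $2^{\OO(tq)}n^{\OO(1)}$. The total time is $t^{\OO(t^2)}n^{\OO(1)}$.
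\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\medskip\noindent
\textbf{Remark (a faster variant).}
Given an $N$-element set and an integer $s\le N$, one can construct in time $2^{\OO(s)}N^{\OO(1)}$ a family of subsets with the following property~\cite{NSS}: for any two disjoint subsets with at most $s$ elements in total, some member of the family contains the first and avoids the second. Apply this to $\cP$ with $s=\min\{2t,|\cP|\}$. From each member, delete the components of total degree more than $t$, and use the resulting list in place of Lemma~\ref{lem:list}.

A collection $\cQ$ of total degree at most $t$ has at most $t$ parts, and at most $t$ neighbors in $\cP\setminus\cQ$. So some member contains $\cQ$ and avoids these neighbors. In that member $\cQ$ is a union of components, none of which is deleted. Claim~\ref{claim:correct} therefore still holds. In Claim~\ref{claim:size}, the parts of a component now have at most $t$ boundary vertices altogether, so the exponent $q+tq$ becomes $q+t$. Hence \bjb can be solved deterministically in time $2^{\OO(t)}n^{\OO(1)}=2^{\OO(k^2)}n^{\OO(1)}$.

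\begin{thebibliography}{99}
\small

\bibitem{AKW}
A.~Anand, E.~Kipouridis and K.~W\k{e}grzycki.
Counting over unbreakable decompositions: A single-exponential parameterized algorithm for Minimum Bisection.
arXiv:2611.08202, 2026.

\bibitem{BS93}
B.~Bollob\'as and A.~D. Scott.
Judicious partitions of graphs.
\emph{Period. Math. Hungar.} 26, 1993.

\bibitem{BS02}
B.~Bollob\'as and A.~D. Scott.
Problems and results on judicious partitions.
\emph{Random Structures Algorithms} 21, 2002.

\bibitem{CCC}
L.~Cai, S.~M. Chan and S.~O. Chan.
Random separation: A new method for solving fixed-cardinality optimization problems.
In \emph{IWPEC}, 2006.

\bibitem{CC}
C.~Chekuri and J.~Chuzhoy.
Polynomial bounds for the grid-minor theorem.
\emph{J. ACM} 63, 2016.

\bibitem{CL}
J.~Chuzhoy and S.~Li.
A polylogarithmic approximation algorithm for edge-disjoint paths with congestion 2.
\emph{J. ACM} 63, 2016.

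\bibitem{CKLPPSW}
M.~Cygan, P.~Komosa, D.~Lokshtanov, M.~Pilipczuk, M.~Pilipczuk, S.~Saurabh and M.~Wahlstr\"om.
Randomized contractions meet lean decompositions.
\emph{ACM Trans. Algorithms} 17, 2021.

\bibitem{CLPPS}
M.~Cygan, D.~Lokshtanov, M.~Pilipczuk, M.~Pilipczuk and S.~Saurabh.
Minimum Bisection is fixed-parameter tractable.
\emph{SIAM J. Comput.} 48, 2019.

\bibitem{GGHNW}
J.~Guo, J.~Gramm, F.~H\"uffner, R.~Niedermeier and S.~Wernicke.
Compression-based fixed-parameter algorithms for feedback vertex set and edge bipartization.
\emph{J. Comput. System Sci.} 72, 2006.

\bibitem{Kum}
S.~Kumabe.
Single-exponential FPT algorithms for Minimum Bisection and Matching Cut via a new unbreakable decomposition.
arXiv:2611.05982, 2026.

\bibitem{LM}
D.~Lokshtanov and D.~Marx.
Clustering with local restrictions.
\emph{Inform. and Comput.} 222, 2013.

\bibitem{LSSZ}
D.~Lokshtanov, S.~Saurabh, R.~Sharma and M.~Zehavi.
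Balanced Judicious Bipartition is fixed-parameter tractable.
\emph{SIAM J. Discrete Math.} 33, 2019. arXiv:1710.05491.

\bibitem{LSS}
D.~Lokshtanov, S.~Saurabh and V.~Surianarayanan.
A parameterized approximation scheme for Min $k$-Cut.
In \emph{FOCS}, 2020. arXiv:2005.00134.

\bibitem{NSS}
M.~Naor, L.~J. Schulman and A.~Srinivasan.
Splitters and near-optimal derandomization.
In \emph{FOCS}, 1995.

\bibitem{RSV}
B.~Reed, K.~Smith and A.~Vetta.
Finding odd cycle transversals.
\emph{Oper. Res. Lett.} 32, 2004.

\bibitem{XY14}
B.~Xu and X.~Yu.
On judicious bisections of graphs.
\emph{J. Combin. Theory Ser. B} 106, 2014.

\end{thebibliography}
\end{document}
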